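# Robust regression with a fixed design and proportionally many covariates: bias, covariance and standard errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic law of regression M-estimators, including Huber's, when the design is deterministic and $p$ is proportional to $n$. The errors are independent and may be heteroscedastic and asymmetric. The bias and a sandwich covariance are given by state equations built from the design. The main hypothesis is that two deterministic matrices have small off-diagonal entries on average. For balanced designs this reduces to one condition on the hat matrix, and we obtain the exact form of Huber's 1973 variance correction. We also construct consistent heteroscedasticity-robust standard errors.

## 1. Introduction

Let $y=X\beta+\varepsilon$, where $X$ is a deterministic $n\times p$ matrix of rank $p<n$ with rows $x_i$, and the $\varepsilon_i$ are independent. Let $\hat\beta$ be any measurable minimizer of $\sum_i\rho(y_i-x_i^\top\beta')$ over $\beta'$. Huber [12] asked how $\hat\beta$ behaves when $p/n$ is not small. For non-quadratic $\rho$ he gave a formal expansion in $p/n$.

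**Previous results.** Exact formulas for $p\asymp n$ are known for random designs [2, 6, 9, 10, 20].

- Zhou, Venkataramanan and Zou [23] treat Huber's loss with a random design and errors $\sigma(x_i^\top\gamma)\bar\varepsilon_i$. They find a bias along $\gamma$. Their theorem assumes an unproved restricted secant inequality.
- Louart [14] proves a central limit theorem for regularized estimators with independent random rows.
- For fixed designs, Lei, Bickel and El Karoui [13] prove that $(\hat\beta_j-\mathbb E\hat\beta_j)/\operatorname{sd}(\hat\beta_j)$ is asymptotically normal. They assume a strongly convex loss, smooth errors, and conditions on leave-one-out fits. They leave the variance open, and also the bias in the absence of symmetry.
- Message passing has been analysed for randomly signed matrices [8] and for certain deterministic ones [11]. Both works need entries of size $n^{-1/2+o(1)}$ and recover the behaviour of an invariant ensemble.
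- Heteroscedasticity-robust standard errors with many covariates are known for least squares [4, 5].

**New results.**

1. Theorem 1 gives the bias, covariance and Gaussian limit for deterministic designs and non-identically distributed errors.
2. Corollary 2 shows that the Gaussian-design equations of [6, 10] govern deterministic designs whose hat matrix satisfies $\sum_{i,j}(H-\kappa I)_{ij}^4=o(n)$.
3. Theorem 3 gives consistent heteroscedasticity-robust standard errors for M-estimators.
4. Theorem 5 verifies the hypotheses of Theorem 1 for almost every i.i.d. design with four moments, simultaneously for all patterns of heteroscedasticity. It covers Huber's loss with no secant assumption.

Our hypotheses ignore $o(n)$ rows, and accordingly our conclusions hold for all but $o(n)$ contrasts. They do not imply the uniform statement of [13], and we obtain no rates.

The proof uses a divergence-free iteration, as in adaptive TAP and orthogonal AMP [15, 16, 17]. The stationary start follows [3, 6], and the use of the second-order Poincaré inequality follows [13]. There are two main new tools. One is a state evolution that uses only the randomness of the errors (§3). The other is a monotonicity argument that replaces strong convexity (§5).

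## 2. Results

### Setting

Everything except $\rho$ depends on $n\to\infty$. Let $V$ be the column space of $X$ and $H$ the projection onto it. We write $\|\cdot\|$ for the Euclidean or operator norm and $B^{\circ2}$ for the entrywise square. Products of vectors are entrywise. In matrix formulas, parameter vectors are read as diagonal matrices. "For most $i$" means uniformly outside a set of $o(n)$ indices.

A sequence of matrices $B$, of size at most $n\times n$, is **diffuse** if
$$\|B\|=O(1)\qquad\text{and}\qquad \sum_{i,j}B_{ij}^4=o(n).$$
Given $\|B\|=O(1)$, this says that for each $\eta>0$ only $o(n)$ entries exceed $\eta$ in modulus. In checking it we may ignore $o(n)$ rows and columns. Diffuseness is preserved by sums and by multiplication by bounded diagonal matrices.

The loss is convex and $\psi=\rho'$ is 1-Lipschitz. We consider two cases.

- **(S)** $\psi'\ge\mu>0$.
- **(H)** Huber's loss: $\psi(r)=\max(-a,\min(r,a))$.

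The errors always satisfy the following tightness condition.

- **(T)** For each $\eta>0$ there is a compact set $\mathcal F_\eta$ of laws that, for large $n$, contains the law of $\varepsilon_i$ for all but $\eta n$ indices. In case (S), compactness is in the Wasserstein distance $W_2$. In case (H), it is in the weak topology, and every law in $\mathcal F_\eta$ has support $\mathbb R$.

### The state equations

For $c\ge0$ define $\psi_c$ by $\psi_c(r+c\psi(r))=\psi(r)$. Then $\psi_c'=\psi'(r)/(1+c\psi'(r))\in[0,1/(1+c)]$. In case (H), $\psi_c(x)=\psi(x/(1+c))$.

The unknowns are $c_i\ge0$, $m_i\in\mathbb R$ and $v_i>0$. With $Z\sim N(0,1)$ independent of $\varepsilon_i$, put
$$\zeta_i=m_i+\sqrt{v_i}\,Z,\qquad \Psi_i=\psi_{c_i}(\varepsilon_i-\zeta_i),\qquad U_i=\zeta_i+c_i\Psi_i .$$
Then $\Psi_i=\psi(\varepsilon_i-U_i)$. The variable $U_i$ models $x_i^\top(\hat\beta-\beta)$, and $\zeta_i$ models its leave-one-out version. Define
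$$e_i=\mathbb E\psi_{c_i}'(\varepsilon_i-\zeta_i),\qquad \lambda_i=1-c_ie_i,\qquad d_i=e_i/\lambda_i,\qquad s_i=\operatorname{Var}(\Psi_i+d_iU_i).$$
Note that $d_i\in[0,1]$. With $D=\operatorname{diag}d$ and $S=\operatorname{diag}s$, set
$$Q=(X^\top DX)^{-1},\qquad G=XQX^\top,\qquad \Sigma=QX^\top SXQ .$$
The **state equations** are
$$X^\top\mathbb E\Psi=0\quad\text{and}\quad \mathbb EU=Xb\ \text{ for some } b\in\mathbb R^p,\tag{1}$$
$$G_{ii}=c_i\lambda_i\quad\text{and}\quad (GSG)_{ii}=\operatorname{Var}U_i\qquad(1\le i\le n).\tag{2}$$

Call $(c,m,v)$ **bounded** if $\|G\|$, $\max_i(c_i+v_i+s_i)$ and $\|m\|^2/n$ are $O(1)$. Call it **admissible** if it is bounded, satisfies (1), and
$$G-\operatorname{diag}(c_i\lambda_i)\quad\text{and}\quad GSG-\operatorname{diag}(\operatorname{Var}U_i)\quad\text{are diffuse.}$$
Thus (2) need only hold approximately. A bounded exact solution is admissible when the off-diagonal parts of $G$ and $GSG$ are diffuse.

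For Huber's loss we assume in addition one of the following, with $K$ a constant.

- **(H1)** $\sqrt n\,\|u\|\le K\|u\|_1$ for all $u\in V$.
- **(H2)** $m=0$, and each $\varepsilon_i$ is an odd $K$-Lipschitz function of a standard normal variable.

The first asks nothing more of the errors, and the second asks nothing more of the design.

### Main theorems

Write $\hat u=X(\hat\beta-\beta)$, $\hat r=\varepsilon-\hat u$ and $\hat\psi=\psi(\hat r)$.

**Theorem 1.** *Let $(c,m,v)$ be admissible. Assume (S), or (H) with (H1) or (H2).*

*(i) For uniformly bounded, uniformly Lipschitz functions $\phi_i$,*
$$\frac1n\sum_i\big[\phi_i(\hat u_i,\varepsilon_i)-\mathbb E\phi_i(U_i,\varepsilon_i)\big]\to0\quad\text{in probability.}$$

*(ii) For deterministic $W$ with $\|W\|=O(1)$,*
$$(\hat u-Xb)^\top W(\hat u-Xb)=\operatorname{tr}(WX\Sigma X^\top)+o_P(n).$$

*(iii) Let $L$ be a deterministic matrix with rows $\ell_j$ such that $LQX^\top$ is diffuse. For most $j$, the bounded-Lipschitz distance between the law of $\ell_j^\top(\hat\beta-\beta)$ and $N(\ell_j^\top b,\ \ell_j^\top\Sigma\ell_j)$ tends to zero.*

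The condition on $L$ is an averaged form of Huber's condition for normality of least-squares contrasts.

**Corollary 2 (nearly balanced designs).** *Suppose that $H-\kappa I$ is diffuse for some $\kappa\in(0,1)$. Let the errors be i.i.d. with a fixed law of finite positive variance. Then the scalar system*
$$ce=\kappa,\qquad \mathbb E\Psi=0,\qquad c^2\,\mathbb E\Psi^2=\kappa v\tag{3}$$
*has a solution, with $m=0$ if $\rho$ and the error law are symmetric. If $m=0$ or $\mathbf 1\in V$, this solution is admissible, and*
$$Xb=m\mathbf 1,\qquad \Sigma=\omega^2(X^\top X)^{-1},\qquad \omega^2=(1-\kappa)v/\kappa .$$
*If moreover (H) holds with (H1) or (H2), and $\hat n=\#\{i:|\hat r_i|\le a\}$, then*
$$\frac{(n-p)\,\|\hat\psi\|^2}{(\hat n-p)^2}\to\omega^2\quad\text{in probability.}\tag{4}$$

Put $\hat q=\hat n/n$. Huber [12] proposed estimating $\omega^2$ by $K_H^2\|\hat\psi\|^2/((n-p)\hat q^2)$, where $K_H=1+\kappa(1-\hat q)/\hat q$. By (4), the exact factor is
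$$1+\kappa\,\frac{1-\hat q}{\hat q-\kappa}.$$

Two classical designs satisfy the hypothesis of Corollary 2.

- Fit main effects on an orthogonal array of strength two with $N^2$ runs and $\sim\kappa N$ factors at $N$ levels. Two runs agree in at most one factor, so $H_{ij}=O(1/N)$ for $i\ne j$.
- Fit all interactions of order below $k/2$ in a $2^k$ factorial, with $k$ odd. Then $\kappa=1/2$. The off-diagonal entries of $2H$ are Fourier coefficients of the majority function, so they are $O(k^{-1/2})=O((\log n)^{-1/2})$.

For general designs and heteroscedastic errors, define the observable quantities
$$\hat d_i=\psi'(\hat r_i),\quad \hat Q=(X^\top\hat DX)^{-1},\quad \hat G=X\hat QX^\top,\quad \hat h_i=\hat d_i\hat G_{ii},\quad \hat M=I-\hat D\hat G .$$
Our covariance estimator is
$$\hat\Sigma=\hat QX^\top\operatorname{diag}(\hat s)X\hat Q,\qquad\text{where }\hat s\text{ solves }\ \hat M^{\circ2}\hat s=\hat\psi^2 .$$
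Fix $K$. Let $\mathcal E$ be the observable event that $\hat Q$ exists, $\|\hat G\|\le K$, and $\max_i\hat h_i\le\frac12-\frac1K$.

**Theorem 3 (standard errors).** *In Theorem 1(iii), suppose that $\mathbb E\Psi=0$. In case (S) let $\psi'$ be continuous, and in case (H) let the laws in each $\mathcal F_\eta$ be atomless. Then $\hat s$ is well defined on $\mathcal E$, and*
$$\mathbf 1_{\mathcal E}\,\frac1n\sum_j\big|\ell_j^\top(\hat\Sigma-\Sigma)\ell_j\big|\to0\quad\text{in probability.}$$

For least squares, $\hat\Sigma$ and the leverage bound reduce to the estimator and condition of [4]. In case (S), $\mathcal E$ always holds for large $K$ if $\max_iH_{ii}\le\mu/3$.

**Proposition 4.** *Let $0<H_{ii}<1$ and $0<\operatorname{Var}\varepsilon_i<\infty$ for all $i$.*

*(a) In case (S) the state equations have exactly one solution. It is bounded if $\max_i\mathbb E\varepsilon_i^2$ and $\max_i(1-H_{ii})^{-1}$ are $O(1)$.*

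*(b) In case (H), if every $\varepsilon_i$ has full support, they have at most one solution.*

If $\rho$ and the errors are symmetric, uniqueness gives $m=0$, $b=0$ and $\mathbb E\Psi=0$.

**Theorem 5.** *Let $\sqrt nX$ be the upper-left corner of an infinite i.i.d. array with mean 0, variance 1 and finite fourth moment, and let $p/n\to\kappa\in(0,1)$. Fix deterministic $p\times p$ matrices $L$ with $\|L\|=O(1)$. Almost every realization has the following property.*

*Choose any error laws satisfying (T), depending on $X$ in any way, such that:*

- *in case (S), $\operatorname{Var}\varepsilon_i>0$ and $\max_i\mathbb E\varepsilon_i^2=O(1)$;*
- *in case (H), each $\varepsilon_i$ has mean zero and full support, and $\sum_i\mathbb E\varepsilon_i^2=O(n)$.*

*Then for large $n$ the state equations have a unique solution. It is admissible, (H1) holds, and $LQX^\top$ is diffuse.*

Correlated covariates $X\Omega^{1/2}$ correspond to $L=\Omega^{-1/2}$. The model of [23] is covered when $\bar\varepsilon$ has full support and $\sum_i\sigma(x_i^\top\gamma)^2=O(n)$. We describe the law given $X$, whereas [23] averages over $X$.

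## 3. State evolution for a deterministic matrix

Let $g\sim N(0,I_n)$. We use the Gaussian Poincaré inequality $\mathbb E|F-\mathbb EF|^k\le C_k\mathbb E\|\nabla F\|^k$. We also use Chatterjee's inequality [7, Theorem 2.2]: for $F\in C^2$ with finite fourth moment,
$$d_{TV}\big(F(g),N(\mathbb EF,\operatorname{Var}F)\big)\le\frac{2\sqrt5\,(\mathbb E\|\nabla F\|^4)^{1/4}(\mathbb E\|\nabla^2F\|^4)^{1/4}}{\operatorname{Var}F}.\tag{5}$$

Call a random diagonal matrix $\operatorname{diag}\delta(g)$ **regular** if $\sup|\delta_i|$ and the Lipschitz constant of $\delta:\mathbb R^n\to\mathbb R^n$ are $O(1)$. Call it **centred** if also $\|\mathbb E\delta\|^2=o(n)$. A **word** is a product
$$M=B_0\Delta_1B_1\cdots\Delta_kB_kY$$
with $k\ge0$ fixed, the $B_l$ deterministic and diffuse, the $\Delta_l$ centred, and $Y$ regular. Let $M_i$ denote its $i$th row and $\nabla M_i$ the Jacobian of that row.

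**Lemma 6.** *For words $M,M'$ and centred $\Delta$:*

*(a) $\sum_{i,j}\mathbb EM_{ij}^4=o(n)$ and $\sum_i\mathbb E\|\nabla M_i\|^4=o(n)$;*

*(b) $\|\mathbb E[\Delta M]\|_F^2=o(n)$;*

*(c) $\operatorname{Var}(MM'^\top)_{ij}\to0$ uniformly for $i,j$ outside a set of $o(n)$ indices.*

*Proof.* First, (a) implies (b) and (c). By the Poincaré inequality, for every unit vector $w$,
$$|\operatorname{Cov}(\Delta_{ii},M_iw)|^2\le C\,\mathbb E\|\nabla M_i\|^2 .$$
So row $i$ of $\mathbb E[\Delta M]$ has squared norm at most $C(\mathbb E\Delta_{ii})^2+C\mathbb E\|\nabla M_i\|^2$. This gives (b). Also $\|\nabla(MM'^\top)_{ij}\|\le C(\|\nabla M_i\|+\|\nabla M'_j\|)$, which gives (c).

We prove (a) by induction on $k$. Let $P^l=B_0\Delta_1\cdots\Delta_lB_l$. By the product rule, $\nabla M_i$ is a sum of matrices $R\operatorname{diag}(P^l_i)R'$ with $\|R\|,\|R'\|=O(1)$, one for each diagonal factor. In the Schatten 4-norm, therefore,
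$$\|\nabla M_i\|_{S_4}\le C\sum_{l\le k}\|P_i^l\|_4,\qquad \|\nabla P_i^k\|_{S_4}\le C\sum_{l<k}\|P_i^l\|_4 .$$
It thus suffices to show $\sum_{i,j}\mathbb E(P^k_{ij})^4=o(n)$. For $k=0$ this is the hypothesis.

Let $k\ge1$. Since $\sum_j\|\nabla P^k_{ij}\|^4\le\|\nabla P_i^k\|_{S_4}^4$, the Poincaré inequality and the induction hypothesis give
$$\sum_{i,j}\mathbb E(P^k_{ij}-\mathbb EP^k_{ij})^4=o(n).$$
Finally, $\mathbb EP^k=B_0\mathbb E[\Delta_1N]$ for a shorter word $N$. By (b) for $N$, we have $\|\mathbb EP^k\|_F^2=o(n)$, and the entries of $\mathbb EP^k$ are bounded. ∎

We will use the following observation twice. It follows by taking $B=\Gamma^{\rm off}$.

> **(★)** If the off-diagonal part $\Gamma^{\rm off}$ of $\Gamma$ is diffuse, and $\operatorname{tr}(\Gamma B^\top)=o(n)$ for every diffuse $B$, then $\|\Gamma^{\rm off}\|_F^2=o(n)$.

Now let $A$ be symmetric and diffuse. Let $\sigma,v$ be nonnegative vectors with bounded entries such that $A\sigma A-\operatorname{diag}v$ is diffuse. Put $\gamma_i=N(0,v_i)\otimes N(0,1)$. Let $F_i\in C^2(\mathbb R^2)$ have uniformly bounded first and second derivatives, and suppose that
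$$\mathbb E_{\gamma_i}F_i=0,\qquad \mathbb E_{\gamma_i}\partial_1F_i=0,\qquad \mathbb E_{\gamma_i}F_i^2=\sigma_i.\tag{6}$$
Define
$$\xi^0=\sqrt\sigma\,g,\qquad z^t=A\xi^t,\qquad \xi_i^{t+1}=F_i(z_i^t,g_i)-\mathbb EF_i(z_i^t,g_i).\tag{7}$$

**Proposition 7.** *Fix $t$. The following hold for deterministic diffuse matrices $B$.*

*(a) $B\nabla\xi^t$ is a sum of $t+1$ words. In particular, $\operatorname{Cov}(B\xi^t,g)=\mathbb E[B\nabla\xi^t]$ is diffuse.*

*(b) Take $g$ and finitely many vectors of the form $B\xi^k$ with $k\le t$. Their $i$th and $j$th coordinates are jointly within $W_2$-distance $o(1)$ of a centred Gaussian vector, uniformly for $i,j$ outside a set of $o(n)$ indices.*

*(c) $\mathbb E\langle\xi^k,B\xi^l\rangle=o(n)$ for $k,l\le t$.*

*(d) $\|\operatorname{Cov}\xi^t-\operatorname{diag}\sigma\|_F^2=o(n)$.*

*(e) For most $i$, the law of $(z_i^t,g_i)$ is within $W_2$-distance $o(1)$ of $\gamma_i$. For uniformly Lipschitz $\phi_i$, the covariance matrix of $(\phi_i(z_i^t,g_i))_i$ has diffuse off-diagonal part.*

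*Proof.* Each $\xi^t$ is a mean-zero, $O(1)$-Lipschitz function of $g$. Hence all coordinates below are uniformly sub-Gaussian, and all covariance matrices have bounded norm. Assume (a)–(e) at all times before $t$.

(a) For $t\ge1$,
$$\nabla\xi^t=\operatorname{diag}\big(\partial_2F_i(z_i^{t-1},g_i)\big)+\operatorname{diag}\big(\partial_1F_i(z_i^{t-1},g_i)\big)\,A\nabla\xi^{t-1}.$$
Both diagonal matrices are regular. The second is centred, by (6) and (e) at time $t-1$. The case $t=0$ is immediate.

(b) By (a) and Lemma 6(a), $\mathbb E\|\nabla^2(B\xi^k)_i\|^4\to0$ for most $i$. By (5), each linear combination of such coordinates, with fixed coefficients, is asymptotically normal or has vanishing variance. Apply the Cramér–Wold device along subsequences on which the covariances converge.

(c) For $k=0$, use (a). For $k\ge1$ and most $i$, the triple $(z_i^{k-1},(B\xi^l)_i,g_i)$ is asymptotically Gaussian. Its last coordinate is asymptotically independent of the other two by (a), and its first has variance $v_i+o(1)$. Gaussian integration by parts and (6) give $\mathbb E[\xi_i^k(B\xi^l)_i]\to0$.

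(d) This is trivial for $t=0$. Otherwise (e) at time $t-1$ shows that $\operatorname{Var}\xi_i^t-\sigma_i\to0$ for most $i$, and that $\operatorname{Cov}\xi^t$ has diffuse off-diagonal part. Now use (c) and (★).

(e) By (d), $\operatorname{Cov}z^t-\operatorname{diag}v$ is diffuse. So is $\operatorname{Cov}(z^t,g)$. Together with (b), this gives the first claim. For jointly Gaussian vectors, the covariance of two Lipschitz functions is at most a constant times the largest absolute cross-covariance. With (b), this gives the second claim. ∎

## 4. An approximate solution

The estimator is characterized by
$$\hat u\in V,\qquad \hat\psi\in V^\perp,\qquad \hat\psi=\psi(\varepsilon-\hat u).$$
We use (7) to solve these conditions approximately.

### Identities

Put $h=ce=1-\lambda$, $\pi=\lambda e$, and
$$A=\lambda^{-1}\big(G-\operatorname{diag}(c\lambda)\big)\lambda^{-1}.$$
Since $\lambda=1/(1+cd)$ and $e=d\lambda$,
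$$G\lambda^{-1}=c+\lambda A,\qquad (I-DG)\lambda^{-1}=I-eA.\tag{8}$$
These matrices have ranges in $V$ and $V^\perp$ respectively. Their orthogonality reads
$$A\pi A=c+A\lambda-hA.\tag{9}$$
Identities (8) and (9) are purely algebraic. They hold for any weights $d$ and any $c\ge0$, with $\lambda=1/(1+cd)$ and $e=d\lambda$.

For bounded parameters, $G^2\preceq\|G\|G$ gives $\|(c+\lambda A)w\|^2\le\|G\|\langle w,(A+c/\lambda)w\rangle$. Hence, for suitable constants,
$$\|Aw\|^2\le C_1\langle w,Aw\rangle+C_2\sum_ic_iw_i^2.\tag{10}$$

Realize $\varepsilon_i=T_i(g_i)$ by the quantile transform, and define
$$f_i(z,g_i)=\psi_{c_i}(T_i(g_i)-m_i-z)+e_iz-\mathbb E\Psi_i .$$
This function is 1-Lipschitz in $z$ and satisfies (6) with $\sigma=\lambda^2s$. With $z=\sqrt{v_i}Z$,
$$\Psi_i-\mathbb E\Psi_i=f_i-e_iz,\qquad U_i-\mathbb EU_i=c_if_i+\lambda_iz.\tag{11}$$
Thus $\operatorname{Var}U_i=c_i^2\sigma_i+\lambda_i^2v_i$, while $GSG=(c+\lambda A)\sigma(c+A\lambda)$. So (2) is equivalent to
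$$A_{ii}=0\ \text{ for all } i,\qquad v=A^{\circ2}\sigma,\tag{12}$$
where the last expression is a matrix-vector product. For admissible parameters, the same formulas show that $A$ and $A\sigma A-\operatorname{diag}v$ are diffuse.

Let $\tau_i=\mathbb E_{\gamma_i}(\partial_1f_i)^2=\operatorname{Var}\psi_{c_i}'(\varepsilon_i-\zeta_i)$. Choose a constant $\theta\in[\frac12,1)$ with $c_i/(1+c_i)\le\theta$ for all $i$. Since $0\le c_i\psi'_{c_i}\le\theta$,
$$c_i\tau_i\le e_i(\theta-h_i)\le\theta\pi_i.\tag{13}$$

### Construction

In the rest of this section and in §§5–6, the parameters are admissible.

**Lemma 8.** *For each $\eta>0$ there are functions $F_i$ as in §3 with*
$$\limsup_n\frac1n\sum_i\|F_i-f_i\|^2_{L^2(\gamma_i)}\le\eta .$$

*Proof.* It suffices to obtain a bound $O(\eta)$ for small $\eta$. Discard the $O(\eta n)$ indices with $|m_i|>\eta^{-1/2}$ or with error law outside $\mathcal F_\eta$. For these, take $F_i(z,g_i)=\sqrt{\sigma_i}g_i$.

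For the other indices, the functions $\psi_{c_i}(T_i(g_i)-m_i-\sqrt{v_i}Z)$ lie in a fixed compact subset of $L^2(N(0,I_2))$. This is because they depend continuously on $c_i,m_i,v_i$ and the error law. Their projections onto $\{1,Z\}^\perp$ are the functions $f_i(\sqrt{v_i}Z,g_i)$.

Smooth functions with bounded first and second derivatives are dense in $\{1,Z\}^\perp$. Choose approximants from a finite $\eta$-net of nonzero such functions. If $v_i\ge\eta^2$, the derivatives remain bounded in the variable $z=\sqrt{v_i}Z$. If $v_i<\eta^2$, then $f_i$ is within $\eta$ of its average over $z$, and we use a net of mean-zero functions of $g_i$ alone.

Finally, rescale each approximant to have norm $\sqrt{\sigma_i}$. This at most doubles the error. ∎

Given $F$ and $t$, run (7). Let $g_{-i}=(g_j)_{j\ne i}$, and set
$$z_i^\circ=\mathbb E[z_i^t\mid g_{-i}],\qquad \zeta^\circ=m+z^\circ,\qquad \psi_i^\circ=\psi_{c_i}(\varepsilon_i-\zeta_i^\circ),\qquad u^\circ=\zeta^\circ+c\psi^\circ .$$
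Then $\psi^\circ=\psi(\varepsilon-u^\circ)$, and $\zeta_i^\circ$ does not depend on $g_i$. By Proposition 7(a), Lemma 6(a) and the Poincaré inequality in $g_i$,
$$\mathbb E\|z^\circ-z^t\|^2\le\sum_i\mathbb E(\partial_iz_i^t)^2=o(n).$$
In particular $\sum_iW_2^2(\zeta_i^\circ,\zeta_i)=o(n)$. Set also
$$u^*=Xb+G\lambda^{-1}\xi^{t+1}\in V,\qquad \psi^*=\mathbb E\Psi+(I-eA)\xi^{t+1}\in V^\perp .$$

**Lemma 9.** *By choice of $F$ and $t$, the quantity*
$$\limsup_n\frac1n\mathbb E\big[\|u^\circ-u^*\|^2+\|\psi^\circ-\psi^*\|^2\big]$$
*can be made arbitrarily small.*

*Proof.* Take $F$ from Lemma 8. Constants $C$ below do not depend on $\eta$ or $t$. Let
$$\alpha_t=\frac1n\sum_ic_i\,\mathbb E(\xi_i^t-\xi_i^{t-1})^2 .$$
By (9), (10) and Proposition 7(c),
$$\frac1n\sum_i\pi_i\mathbb E(z_i^t-z_i^{t-1})^2=\alpha_t+o(1),\qquad \frac1n\mathbb E\|z^t-z^{t-1}\|^2\le C\alpha_t+o(1).$$

Let $Z_1,Z_2\sim N(0,v_i)$ be jointly Gaussian and independent of $g_i$. The Hermite expansion, with $1-q^k\le k(1-q)$ for $|q|\le1$, gives
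$$\mathbb E\big(f_i(Z_1,g_i)-f_i(Z_2,g_i)\big)^2\le\tau_i\,\mathbb E(Z_1-Z_2)^2 .$$
Replacing $f_i$ by $F_i$ changes the left side by at most $C\|F_i-f_i\|_{L^2(\gamma_i)}$. By Proposition 7, $(z_i^t,z_i^{t-1},g_i)$ is asymptotically such a triple for most $i$. So (13) gives
$$\alpha_{t+1}\le\theta\alpha_t+C\sqrt\eta+o(1).$$
Since $\alpha_1\le C+o(1)$, we obtain
$$\frac1n\mathbb E\|A\xi^{t+1}-z^\circ\|^2\le C(\theta^t+\sqrt\eta)+o(1).$$

Next, $z_i^\circ$ is independent of $g_i$, and $F_i-f_i$ is uniformly Lipschitz in $z$. Therefore
$$\frac1n\sum_i\mathbb E\big(\xi_i^{t+1}-f_i(z_i^\circ,g_i)\big)^2\le C\eta+o(1).$$
As in (11), $u^\circ=Xb+cf(z^\circ,g)+\lambda z^\circ$ and $\psi^\circ=\mathbb E\Psi+f(z^\circ,g)-ez^\circ$. Comparing these with $u^*$ and $\psi^*$ through (8) proves the lemma. ∎

## 5. Proof of Theorem 1

**Lemma 10.** *In case (H1), $\|\hat u\|=O_P(\sqrt n)$. In case (H2), for every design, $\mathbb P(|\hat u_i|>x)\le Cx^{-3}$ for all $i$ and all $x\ge1$.*

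*Proof.* Assume (H1). Choose $M$ so that, with probability tending to one, at most $n/(16K^2)$ errors exceed $M$ in modulus. On that event, for $u\in V$,
$$\sum_i[\rho(\varepsilon_i-u_i)-\rho(\varepsilon_i)]\ \ge\ a\|u\|_1-2a\sum_{|\varepsilon_i|>M}|u_i|-Cn\ \ge\ \frac{a\sqrt n\,\|u\|}{2K}-Cn .$$
The left side is nonpositive at $\hat u$, which proves the first claim.

Assume (H2). We may suppose that some $w\in V$ has $w_i=1$, since otherwise $\hat u_i=0$. Let
$$\mathcal M(y)=\min\Big\{\sum_{j\ne i}\rho(y_j-u_j):u\in V,\ u_i=0\Big\}.$$
This function is convex and even. It is a Moreau envelope, so its gradient is 1-Lipschitz. Put
$$\Xi=\mathcal M(\varepsilon-xw)-\mathcal M(\varepsilon),\qquad N=\|\nabla_\varepsilon\Xi\|,\qquad \nu=\mathbb EN .$$
The standard inequality for smooth convex functions gives $\Xi\ge-x\langle\nabla\mathcal M(\varepsilon),w\rangle+N^2/2$. By symmetry, $\mathbb E\Xi\ge\nu^2/2$.

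Since $N$ is 2-Lipschitz in $\varepsilon$, two applications of the Poincaré inequality give $\mathbb E(\Xi-\mathbb E\Xi)^6\le C(1+\nu)^6$. Thus
$$\mathbb P(\Xi\le-ax/2)\le\frac{C(1+\nu)^6}{(ax+\nu^2)^6}\le Cx^{-3}.$$

The convex function $x\mapsto\mathcal M(\varepsilon-xw)+\rho(\varepsilon_i-x)$ is minimized at $\hat u_i$. So $\hat u_i>x$ implies
$$\Xi\le\rho(\varepsilon_i)-\rho(\varepsilon_i-x)\le2a|\varepsilon_i|+a^2/2-ax .$$
As $\varepsilon_i$ is sub-Gaussian, the upper tail bound follows. The lower tail is symmetric. ∎

**Proposition 11.** *For each $\delta_0>0$ one can choose $F$ and $t$ so that*
$$\limsup_n\mathbb P\big(\|\hat u-u^\circ\|+\|\hat u-u^*\|>\delta_0\sqrt n\big)\le\delta_0 .$$

*Proof.* Suppose not. By Lemma 9 there is a subsequence, with $F$ and $t$ depending on $n$, along which the probability exceeds $\delta_0$ while
$$\mathbb E\|u^\circ-u^*\|^2+\mathbb E\|\psi^\circ-\psi^*\|^2+\sum_iW_2^2(\zeta_i^\circ,\zeta_i)=o(n).$$
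Put $w=\hat u-u^\circ$. We obtain a contradiction by proving $\|w\|=o_P(\sqrt n)$.

In case (S), strong monotonicity and orthogonality give
$$\mu\|\hat u-u^*\|^2\le\langle\psi(\varepsilon-u^*)-\hat\psi,\ \hat u-u^*\rangle=\langle\psi(\varepsilon-u^*)-\psi^*,\ \hat u-u^*\rangle .$$
Since $\|\psi(\varepsilon-u^*)-\psi^*\|=o_P(\sqrt n)$, we are done. Now assume (H).

*Step 1: the scores agree.* By Lemma 10, $\|w\|=O_P(\sqrt n)$. The vectors $w$ and $\psi^\circ$ are within $o_P(\sqrt n)$ of $V$ and $V^\perp$ respectively. Hence
$$\langle w,\psi^\circ\rangle=o_P(n),\qquad \|\psi^\circ-\hat\psi\|^2\le\langle\psi^\circ-\hat\psi,w\rangle=o_P(n).\tag{14}$$
From now on let $i$ be a uniform random index, and fix $\delta\in(0,a/3)$. If $|\psi_i^\circ|\le a-\delta$ and $|\psi_i^\circ-\hat\psi_i|<\delta$, both residuals lie in the quadratic zone. In that case
$$w_i=\psi_i^\circ-\hat\psi_i.\tag{15}$$

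*Step 2: a one-sided bound for outliers.* Resample $g_i$, and mark the resulting quantities with a tilde, writing $\tilde u,\tilde\psi$ for the new exact solution. The value $\zeta_i^\circ$ is unchanged.

We have $\langle\hat\psi-\tilde\psi,\hat u-\tilde u\rangle=0$. Every term with index $j\ne i$ is nonpositive, because $\psi$ is monotone. Therefore
$$\hat\psi_i>\tilde\psi_i\quad\Longrightarrow\quad\hat u_i\ge\tilde u_i.\tag{16}$$

Let $\mathcal B$ be the event that the law of $\varepsilon_i$ is in $\mathcal F_\eta$ and
$$|\zeta_i^\circ|\le1/\eta,\qquad \psi_i^\circ>a-\delta,\qquad w_i<-(3c_i+1)\delta .$$
Let $\mathcal I=\{a-3\delta<\tilde\psi_i^\circ<a-2\delta\}$. Given $(i,g)\in\mathcal B$, the event $\mathcal I$ requires $\tilde\varepsilon_i$ to fall in an interval of length at least $\delta$ within a fixed bounded range. By compactness and full support, its conditional probability is at least some $p_0(\delta,\eta)>0$.

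Suppose that $\mathcal B\cap\mathcal I$ occurs and that both $|\hat\psi_i-\psi_i^\circ|$ and $|\tilde\psi_i-\tilde\psi_i^\circ|$ are below $\delta/2$. Then $\hat\psi_i>\tilde\psi_i$. By (16) and (15),
$$\hat u_i\ge\tilde u_i\ge\tilde u_i^\circ-\delta\ge u_i^\circ-(3c_i+1)\delta,$$
which contradicts $\mathcal B$. Consequently
$$p_0\,\mathbb P(\mathcal B)\le2\,\mathbb P(|\hat\psi_i-\psi_i^\circ|\ge\delta/2)\to0 .$$
The same argument applies at $-a$. Letting $\eta,\delta\to0$ and using (15), we find that the negative part $(w_i\psi_i^\circ)_-$ tends to zero in probability.

*Step 3: orthogonality gives the other side.* Since $\|w\|=O_P(\sqrt n)$, Step 2 and Cauchy–Schwarz give $\sum_j(w_j\psi_j^\circ)_-=o_P(n)$. By (14), $\sum_j|w_j\psi_j^\circ|=o_P(n)$. Together with (15), this shows that $w_i\to0$ in probability, and so $\|w\|_1=o_P(n)$.

In case (H1), apply that hypothesis to $\hat u-u^*\in V$. In case (H2), $w_i^2$ is uniformly integrable, by Lemma 10 and the $W_2$ bound. In both cases $\|w\|=o_P(\sqrt n)$. ∎

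**Proof of Theorem 1.** By Proposition 11, we may replace $\hat u$ by $u^\circ$ or $u^*$, with $F$ and $t$ fixed.

(i) Use $u^\circ$, and replace $z^\circ$ by $z^t$. The quantile transforms of laws in $\mathcal F_\eta$ form a compact set for convergence in probability. We may therefore replace the $T_i$ by uniformly Lipschitz functions, at arbitrarily small average cost. We are left with an average of uniformly Lipschitz functions of $(z_i^t,g_i)$. Its variance is $O(1/n)$, and Proposition 7(e) gives its mean.

(ii) Use $u^*-Xb=G\lambda^{-1}\xi^{t+1}$. The quadratic form has variance $O(n)$ by the Poincaré inequality. By Proposition 7(d), its mean is $\operatorname{tr}(WGSG)+o(n)$.

(iii) Put $B=LQX^\top$. Then
$$L(\hat\beta-\beta-b)=BD(\hat u-Xb),\qquad BD(u^*-Xb)=B\lambda^{-1}\xi^{t+1}.$$
Apply Proposition 7(b) and (d), noting that $BSB^\top=L\Sigma L^\top$. ∎

## 6. Proof of Theorem 3

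Statements involving $\hat G$ are made on $\mathcal E$. For vectors, $\simeq$ means equality up to $o_P(n)$ in $\ell_1$.

*Step 1: algebra.* Define $\hat\lambda=1/(1+c\hat d)$, $\hat e=\hat d\hat\lambda$ and $\hat A$ as in §4, using the weights $\hat d$ and the true $c$. Put
$$\Delta=\operatorname{diag}(\hat e-e),\qquad R=I-\Delta\hat A .$$
Then $\|R\|=O(1)$.

If $u\in V$ and $\varphi\in V^\perp$, then $u=G(\varphi+Du)$. Writing $z=u-c\varphi$ and using (8), this gives
$$u=G\lambda^{-1}(\varphi+ez),\qquad z=A(\varphi+ez).$$
Apply this to corresponding columns of $c+\hat\lambda\hat A$ and $I-\hat e\hat A$. We obtain
$$\hat QX^\top\hat\lambda^{-1}=QX^\top\lambda^{-1}R,\qquad \hat A=AR,\qquad R=I-\Delta AR.\tag{17}$$

Let $Y=\operatorname{diag}(\hat\psi_i^2-\hat e_i^2v_i)$. Its $i$th entry is a function of $\hat r_i$. Since $\mathbb E\Psi_i=0$, the same function of $\varepsilon_i-U_i$ has mean
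$$\bar y_i=(\sigma_i+e_i^2v_i)-(\tau_i+e_i^2)v_i=\sigma_i-\tau_iv_i .$$
With $\mathcal T=\operatorname{diag}(\tau)A^{\circ2}$, admissibility gives $\bar y\simeq\sigma-\mathcal T\sigma$.

We claim that, for every diffuse $B$,
$$\sum_{i,j}(BR)_{ij}^4=o_P(n),\qquad \operatorname{diag}(BRYR^\top B^\top)\simeq B^{\circ2}\sigma.\tag{18}$$

We first truncate. The $\Psi_i$ are bounded in $L^2$, and all but a small fraction lie in a compact subset of $L^2$, as in Lemma 8. By Proposition 11, replacing $\hat\psi_i^2$ by $\min(\hat\psi_i^2,J)$ therefore changes $\operatorname{diag}Y$ by a small multiple of $n$ in $\ell_1$, with probability close to one, when $J$ is large. The same holds for $\bar y$. Since $\|BR\|=O(1)$, it also holds for the diagonal in (18). In Steps 2 and 3, $Y$ is truncated and $\bar y^J$ is the corresponding mean.

*Step 2: moments.* Let $M_k=B(\Delta A)^k$. We show that, for fixed $k$ and $l$,
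$$\sum_{i,j}(M_k)_{ij}^4=o_P(n),\qquad \operatorname{diag}(M_kYM_l^\top)\simeq\mathbf 1_{k=l}\,B^{\circ2}\mathcal T^k\bar y^J.\tag{19}$$

The entries of $\Delta$ and $Y$ are bounded functions of $\hat r_i$. By Theorem 1(i) and the continuity or atomlessness assumption, they can be approximated on average by uniformly Lipschitz functions of $\hat r_i$. As in the proof of Theorem 1(i), these can be approximated by uniformly Lipschitz functions of $(z_i^t,g_i)$.

The sup-norm bounds do not depend on the accuracy of these approximations. Fixed products of bounded matrices are continuous in the normalized Frobenius norm. We may therefore assume that $Y$ and $\Delta$ are regular and of this form, with $\mathbb E\Delta=0$. Up to arbitrarily small average errors, $\mathbb EY_{ii}=\bar y_i^J$ and $\mathbb E\Delta_{ii}^2=\tau_i$.

Lemma 6(a) now gives the first part of (19). By Lemma 6(c), it remains to compute
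$$\Gamma_{kl}=\mathbb E[(\Delta A)^kY(A\Delta)^l].$$
We have $\Gamma_{00}=\mathbb EY$. For $k\ge1$, Lemma 6(b) gives $\|\Gamma_{k0}\|_F^2=\|\Gamma_{0k}\|_F^2=o(n)$.

For $k,l\ge1$, write $\Gamma_{kl}=\mathbb E[\Delta NYN'^\top\Delta]$, where $N=A(\Delta A)^{k-1}$ and $N'=A(\Delta A)^{l-1}$. By Lemma 6(c), uniformly outside $o(n)$ rows and columns,
$$(\Gamma_{kl})_{ij}=\mathbb E[\Delta_{ii}\Delta_{jj}]\,(A\Gamma_{k-1,l-1}A)_{ij}+o(1).$$
By Proposition 7(e), $\Gamma_{kl}^{\rm off}$ is diffuse. For any diffuse $B'$, Lemma 6(c) also gives
$$\operatorname{tr}(\Gamma_{kl}B'^\top)=\sum_i\mathbb E\big[\Delta_{ii}\,\big(NY(B'\Delta N')^\top\big)_{ii}\big]=o(n).$$
By (★), $\|\Gamma_{kl}^{\rm off}\|_F^2=o(n)$. The recursion for the diagonal then proves (19) by induction.

*Step 3: summation.* Let $y\ge0$ have bounded entries. The diagonal of (9), together with (13), gives $c^\top\mathcal Ty\le\theta c^\top y+o(n)$. By (10), $\|\mathcal Ty\|_1\le Cc^\top y+o(n)$. Hence, for any $y$ with bounded entries,
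$$\|\mathcal T^ky\|_1\le C\theta^k\|y\|_1+o(n).\tag{20}$$
Step 2 with $Y=I$ now gives $\|M_k\|_F^2\le C\theta^kn+o_P(n)$. By (17),
$$BR=\sum_{l<k}(-1)^lM_l+(-1)^kM_kR .$$
The remainder is small in normalized Frobenius norm when $k$ is large. This proves the first part of (18).

It also shows that the diagonal in (18) is approximated by $B^{\circ2}\sum_{l<k}\mathcal T^l\bar y^J$. By (20), replacing $\bar y^J$ by $\bar y$ costs at most $C\|\bar y^J-\bar y\|_1+o(n)$, with $C$ independent of $k$. The resulting sum telescopes:
$$\sum_{l<k}\mathcal T^l\bar y\simeq\sigma-\mathcal T^k\sigma .$$
Let $n$, then $k$, then $J$ tend to infinity. This proves (18).

*Step 4: conclusion.* Put $s_i^*=Y_{ii}/\hat\lambda_i^2$. Since $\hat M=(I-\hat e\hat A)\hat\lambda$,
$$(\hat M^{\circ2}s^*)_i=Y_{ii}(1-2\hat e_i\hat A_{ii})+\hat e_i^2(\hat AY\hat A)_{ii}.$$
By (18) with $B=A$ and the truncation bound,
$$\hat M^{\circ2}s^*\simeq\operatorname{diag}Y+\hat e^2v=\hat\psi^2 .$$

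Next we bound the inverse of $\hat M^{\circ2}$ in $\ell_1$. If $\hat M^{\circ2}x=w$, then
$$(1-\hat h_i)^2|x_i|\le|w_i|+\hat d_i^2\sum_{j\ne i}\hat G_{ij}^2|x_j|.\tag{21}$$
From $\hat G\hat D\hat G=\hat G$ we have $\sum_{i\ne j}\hat d_i\hat G_{ij}^2=\hat G_{jj}(1-\hat h_j)$. Put $\Theta=\sum_j\hat G_{jj}(1-\hat h_j)|x_j|$. Multiplying (21) by $\hat G_{ii}/(1-\hat h_i)$ and summing gives
$$\Theta\le C\|w\|_1+\Theta\max_i\frac{\hat h_i}{1-\hat h_i}.$$
So $\Theta\le C\|w\|_1$ on $\mathcal E$. Summing (21) itself gives $\|x\|_1/4\le\|w\|_1+\Theta$.

Thus $\hat s$ is well defined and $\hat s\simeq s^*$. Finally, apply (17) and (18) with $B=LQX^\top\lambda^{-1}$:
$$\operatorname{diag}(L\hat\Sigma L^\top)\simeq\operatorname{diag}(BRYR^\top B^\top)\simeq B^{\circ2}\sigma=\operatorname{diag}(L\Sigma L^\top).\qquad∎$$

## 7. Solving the state equations

### Proof of Proposition 4

*Existence in case (S).* We define a map on pairs $(d,v)\in[\mu,1]^n\times[v_-,v_+]^n$. Given $d$, put
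$$c_i=x_i^\top\Big(\sum_{j\ne i}d_jx_jx_j^\top\Big)^{-1}x_i\in\Big[H_{ii},\ \frac{H_{ii}}{\mu(1-H_{ii})}\Big].\tag{22}$$
Form $\lambda$, $\pi$ and $A$ from $(c,d)$. The Sherman–Morrison formula gives $A_{ii}=0$, so (9) gives
$$\sum_jA_{ij}^2\pi_j=c_i.\tag{23}$$

Given $(c_i,v_i)$, the map $m_i\mapsto\mathbb EU_i$ is increasing and bi-Lipschitz. Thus $\mathbb E\Psi_i=\chi_i(\mathbb EU_i)$ for a function $\chi_i$, whose slope lies in $[-1,-\mu]$. So (1) is the first-order condition of a strongly convex problem in $b$. It determines $m$ uniquely and continuously.

With this $m$, let $e_i^+=\mathbb E\psi'_{c_i}(\varepsilon_i-\zeta_i)=-\mathbb E[Z\Psi_i]/\sqrt{v_i}$ and $\sigma_i=\operatorname{Var}(\Psi_i+e_i^+\zeta_i)$. Map $(d,v)$ to
$$d_i^+=\frac{e_i^+}{1-c_ie_i^+}\in[\mu,1],\qquad v_i^+=\min\{v_+,(A^{\circ2}\sigma)_i\}.$$
We have $\sigma_j\ge\mu^2(1+c_j)^{-2}\operatorname{Var}\varepsilon_j$, and $\sum_jA_{ij}^2\ge H_{ii}$ by (23). So $v_i^+\ge v_-$ if $v_-$ is small. The map is continuous, and Brouwer's theorem gives a fixed point.

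At the fixed point, let $M=\max_jv_j/c_j$. Conditioning on $\varepsilon_j$, and using the Poincaré inequality and (13),
$$\sigma_j\le\operatorname{Var}\varepsilon_j+\tau_jv_j\le\pi_j(C_0+\theta M).$$
Here $C_0$ and $\theta<1$ depend only on $\mu$, $\max_j\operatorname{Var}\varepsilon_j$ and $\max_jH_{jj}$. By (23), $(A^{\circ2}\sigma)_i\le c_i(C_0+\theta M)$, so $M\le C_0/(1-\theta)$. For large $v_+$ the truncation is inactive, and (12) holds.

Under the additional hypotheses in (a), these bounds are uniform in $n$. Moreover $\|G\|\le1/\mu$ and $\chi_i(0)=O(1)$. Strong monotonicity gives $\|Xb\|\le\|\chi(0)\|/\mu=O(\sqrt n)$. Hence $m=Xb-c\,\mathbb E\Psi$ has norm $O(\sqrt n)$.

*Uniqueness.* Take two solutions, the second marked with tildes, coupled through the same $(Z,\varepsilon_i)$. By (1) and (11),
$$\sum_i\mathbb E[U_i\tilde\Psi_i]\le\sum_jc_j\sqrt{\sigma_j\tilde\sigma_j}-\sum_i\lambda_i\tilde e_i\sqrt{v_i\tilde v_i}.$$
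By (12) and Cauchy–Schwarz, $\sqrt{v_i\tilde v_i}\ge\sum_jA_{ij}\tilde A_{ij}\sqrt{\sigma_j\tilde\sigma_j}$. The $j$th columns of $c+\lambda A$ and $I-\tilde e\tilde A$ are orthogonal, so $\sum_i\lambda_i\tilde e_iA_{ij}\tilde A_{ij}=c_j$. Hence $\sum_i\mathbb E[U_i\tilde\Psi_i]\le0$.

When the two solutions coincide, every step is an equality, so
$$\sum_i\mathbb E[U_i\Psi_i]=0.\tag{24}$$
It follows that $\sum_i\mathbb E(U_i-\tilde U_i)(\Psi_i-\tilde\Psi_i)\ge0$. Each product is at most $-(\Psi_i-\tilde\Psi_i)^2$. So $\Psi_i=\tilde\Psi_i$ almost surely.

In case (S) this gives $U_i=\tilde U_i$. Then $(c_i-\tilde c_i)\Psi_i$ is a function of $Z$ alone, which forces $c_i=\tilde c_i$ and $\zeta_i=\tilde\zeta_i$. In case (H), full support shows that $\psi((\varepsilon-m_i-\sqrt{v_i}Z)/(1+c_i))$ is the same function on $\mathbb R^2$ for both solutions. This determines the parameters. ∎

### Estimates for Huber's loss

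In case (H) we apply part (a) to $\psi^\mu(r)=(1-\mu)\psi(r)+\mu r$ and let $\mu\downarrow0$. For a solution with this score, put $r_i=\varepsilon_i-U_i$ and $q_i=\mathbb P(|r_i|\le a)$. Since $e_i\ge q_i/(1+c_i)$,
$$q_i\le d_i+h_i,\qquad 1-h_i\le(1-q_i)+\frac1{1+c_i}.\tag{25}$$
Directly from the definitions,
$$\mathbb E[r_i\Psi_i]\ge\max\big\{a^2(1-q_i),\ a\mathbb E|r_i|-a^2,\ \mathbb E\Psi_i^2\big\},\tag{26}$$
$$\operatorname{Cov}(\varepsilon_i,\Psi_i)\le\min\Big\{\frac{\operatorname{Var}\varepsilon_i}{1+c_i},\ a\operatorname{sd}(\varepsilon_i)+\mu\operatorname{Var}\varepsilon_i\Big\}.\tag{27}$$
If $\mathbb E\varepsilon=0$ or $\mathbb E\Psi=0$, then (24) gives
$$\sum_i\mathbb E[r_i\Psi_i]=\sum_i\operatorname{Cov}(\varepsilon_i,\Psi_i).\tag{28}$$

### Proof of Corollary 2

In case (S), run the existence argument with scalars. Take $c=\kappa/(d(1-\kappa))$, replace $A^{\circ2}$ by the number $c/\pi$ so that (23) holds, and determine $m$ from $\mathbb E\Psi=0$. The fixed point satisfies $ce=\kappa$ and $\pi v=c\sigma$. By (11), this is (3), and it implies $\mathbb E[U\Psi]=0$.

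In case (H), solve (3) for $\psi^\mu$. The scalar forms of (25)–(28) give
$$1-\kappa\le\frac{1+\operatorname{Var}(\varepsilon)/a^2}{1+c}.$$
They also bound $\mathbb E\Psi^2$ and $\mathbb E|r|$. So $c$, $v$ and $m=\mathbb EU$ stay bounded as $\mu\downarrow0$, and $c\ge\kappa$. Any limit point has $v=c^2\mathbb E\Psi^2/\kappa>0$ by full support, and hence solves (3). In both cases $\mathbb E\Psi$ is strictly decreasing in $m$, so symmetry forces $m=0$.

For a solution of (3), equation (1) holds under the stated condition on $m$. Moreover,
$$G=H/d,\qquad c\lambda=\kappa/d,\qquad s/d^2=\omega^2,\qquad GSG=\omega^2H,\qquad \operatorname{Var}U=\kappa\omega^2 .$$
So the solution is admissible and $\Sigma=\omega^2(X^\top X)^{-1}$.

In case (H), $\kappa=cq/(1+c)$ with $q=\mathbb P(|r|\le a)$. Thus $\omega^2=(1-\kappa)\mathbb E\Psi^2/(q-\kappa)^2$. The variable $r$ has a continuous law, and $p/n=\operatorname{tr}H/n\to\kappa$. Theorem 1(i) now gives (4). ∎

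## 8. Proof of Theorem 5

*Step 1: geometry.* Let $\mathcal G$ be the event that $\|X\|\le3$ and $\sum_{i,j}X_{ij}^4\le C$. For a suitable $C$ it holds eventually almost surely, by [22] and the strong law.

Tikhomirov [21] proves that an $N\times p$ matrix with i.i.d. entries from a fixed nondegenerate law, with $N/p\ge\delta>1$, has smallest singular value at least $k_1\sqrt N$ with probability at least $1-e^{-k_2N}$, for large $N$. Here $k_1,k_2>0$ depend only on $\delta$ and the law. A union bound over deleted sets of rows gives $\alpha,k_0>0$ such that, eventually almost surely,
$$\|(Xw)_{J^c}\|\ge k_0\|w\|\qquad\text{for all }w\in\mathbb R^p\text{ and }|J|\le\alpha n.\tag{29}$$

For $u\in V$, let $J$ index its $\lfloor\alpha n\rfloor$ largest coordinates in modulus. Then $\|u_{J^c}\|^2\le\|u\|_1^2/(\alpha n)$, so (29) gives (H1). It also bounds $H_{ii}$ away from 1. Eventually no row vanishes, so $H_{ii}>0$.

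*Step 2: a bound uniform in the weights.* For $\nu>0$ and $d\in[0,K]^n$, put
$$Q^\nu=(X^\top DX+\nu I)^{-1},\qquad G^\nu=XQ^\nu X^\top,\qquad c^\nu=\frac1n\operatorname{tr}Q^\nu .$$
We claim that almost surely, for all $K$, all rational $\nu>0$ and **all** sequences $d$,
$$G^\nu-\operatorname{diag}\Big(\frac{c^\nu}{1+c^\nu d_i}\Big)\quad\text{and}\quad LQ^\nu X^\top\quad\text{are diffuse.}\tag{30}$$

Let $M$ be either matrix. Fix $\eta>0$ and define $\Phi(X,d)^2=n^{-1}\sum_{i,j}(|M_{ij}|-\eta)_+^2$. It suffices to show that $\sup_d\Phi\to0$ almost surely. For $X,X'\in\mathcal G$, the resolvent identity gives
$$|\Phi(X,d)-\Phi(X',d')|\le C\big(n^{-1/2}\|X-X'\|_F+\|d-d'\|_\infty\big).$$

First fix $d$, and let $Q^\nu_{-i}$ omit row $i$. Then
$$Q^\nu x_i=\frac{Q^\nu_{-i}x_i}{1+d_ix_i^\top Q^\nu_{-i}x_i}.$$
Conditioning on the other rows shows that the off-diagonal entries of $G^\nu$, and all entries of $LQ^\nu X^\top$, have fourth moment $O(n^{-2})$. The quadratic form $x_i^\top Q^\nu_{-i}x_i$ has conditional variance $O(1/n)$, and its conditional mean is within $1/(\nu n)$ of $c^\nu$. Hence $\mathbb E\Phi^2=O(1/n)$, uniformly in $d$.

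So for any $\epsilon>0$, the set $\mathcal G\cap\{\Phi(\cdot,d)\le\epsilon\}$ eventually has probability at least $1/2$. Apply the bounded differences inequality to the Hamming distance from this set. With probability at least $1-e^{-k(\epsilon)n^2}$, where $k(\epsilon)>0$, the matrix $X$ differs from some member $X'$ in at most $\epsilon n^2$ entries.

If also $X\in\mathcal G$, Cauchy–Schwarz gives $\|X-X'\|_F^2\le C\sqrt\epsilon\,n$. Thus $\Phi(X,d)\le C\epsilon^{1/4}$. An $\epsilon$-net of $[0,K]^n$ in the sup norm has only $e^{O(n)}$ points. A union bound and the Borel–Cantelli lemma prove (30).

Now suppose that $d$ is bounded and $\|Q\|=O(1)$. Then $\|Q-Q^\nu\|\le C\nu$, so $G^{\rm off}$ and $LQX^\top$ are diffuse. For bounded $s\ge0$,
$$GSG=\epsilon^{-1}\big[G(d)-G(d+\epsilon s)\big]+O(\epsilon)$$
in operator norm, so $(GSG)^{\rm off}$ is diffuse too. Thus every bounded solution is admissible. Proposition 4 completes case (S).

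*Step 3: a bounded solution in case (H).* Consider the solution for $\psi^\mu$ with $0<\mu\le1/n$. All estimates below are uniform in $\mu$. By (26)–(28), $\sum_i\mathbb E|r_i|=O(n)$.

Since $c_i/(1+c_id_i)=G_{ii}\ge G_{ii}^\nu$, (30) gives $c_i\ge c^\nu-o(1)$ for most $i$. Also $\sum_ih_i=\operatorname{tr}(DG)=p$. Sum the second inequality in (25) and apply (26)–(28), using the second bound in (27) for the exceptional indices. This yields
$$1-\kappa\le\frac C{1+c^\nu}+o(1).$$
So $c^\nu\le C_3$ for large $n$, with $C_3$ independent of $\nu$.

The numbers $h_i-d_iG_{ii}^\nu$ are nonnegative and sum to $\nu nc^\nu\le C_3\nu n$. By (30), and since $\nu$ is arbitrary,
$$\sum_i(h_i-C_3d_i)_+=o(n).$$
With (25), this gives $q_i\le(1+C_3)d_i+o(1)$ for most $i$.

We next bound $q_i$ below. For a suitable constant $M$ and all but $\alpha n/4$ indices, the law of $\varepsilon_i$ lies in $\mathcal F_{\alpha/8}$ and $\mathbb P(|\varepsilon_i|+|r_i|\le M)\ge1/2$. Given $\zeta_i$, the map
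$$r\mapsto\varepsilon=\zeta_i+r+c_i\psi^\mu(r)$$
has slope $1+\mu c_i$ outside $[-a,a]$. This slope is $O(1)$ by (22). So, with probability at least $1/2$ over $\zeta_i$, the image of $[-a,a]$ meets a fixed bounded set. That image is an interval of length at least $2a$. Compactness and full support now bound $q_i$ below by a positive constant.

Hence $d_i$ is bounded below for all but $\alpha n/2$ indices. By (29), $\|Q\|$ and $\max_ic_i$ are $O(1)$, and so is $\|A\|$. Further,
$$\sigma_i\le\operatorname{Var}\Psi_i\le2a^2+2\mu^2(\operatorname{Var}\varepsilon_i+v_i),\qquad \max_iv_i\le\|A\|^2\max_i\sigma_i .$$
As $\mu\le1/n$, both $\sigma$ and $v$ are bounded.

Since $\|Xb\|_1\le\sum_i\mathbb E|r_i|=O(n)$, condition (H1) gives $\|Xb\|=O(\sqrt n)$. Also $|\mathbb E\Psi_i|\le a+\mu\mathbb E|r_i|=O(1)$. So $\|m\|=O(\sqrt n)$.

Finally, fix a large $n$ and let $\mu\downarrow0$ along a sequence on which $(c,m,v,d)$ converges. In the limit each $\sigma_j$ is positive, by full support, and each row of $A$ is nonzero, by (23). Thus $v_i=(A^{\circ2}\sigma)_i>0$, and the formula $e_i=-\mathbb E[Z\Psi_i]/\sqrt{v_i}$ passes to the limit. We obtain a bounded solution for Huber's loss. It is admissible by Step 2 and unique by Proposition 4(b). ∎

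## References

Standard facts on convex functions and concentration are used as in [1, 18, 19].

1. H. Bauschke, P. Combettes. *Convex Analysis and Monotone Operator Theory in Hilbert Spaces.* Springer, 2011.
2. P. Bellec, Y. Shen, C.-H. Zhang. Asymptotic normality of robust M-estimators with convex penalty. arXiv:2107.03826.
3. E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.*, 2014.
4. M. Cattaneo, M. Jansson, W. Newey. Inference in linear regression models with many covariates and heteroscedasticity. *J. Amer. Statist. Assoc.*, 2018.
5. E. Dobriban, W. Su, Y. Yang, Z. Zhang. Robust inference under heteroskedasticity via the Hadamard estimator. arXiv:1807.00347.
6. D. Donoho, A. Montanari. High dimensional robust M-estimation: asymptotic variance via approximate message passing. *Probab. Theory Related Fields*, 2016.
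7. S. Chatterjee. Fluctuations of eigenvalues and second order Poincaré inequalities. *Probab. Theory Related Fields*, 2009.
8. R. Dudeja, S. Sen, Y. M. Lu. Spectral universality of regularized linear regression with nearly deterministic sensing matrices. arXiv:2208.02753.
9. N. El Karoui. On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. *Probab. Theory Related Fields*, 2018.
10. N. El Karoui, D. Bean, P. Bickel, C. Lim, B. Yu. On robust regression with high-dimensional predictors. *PNAS*, 2013.
11. N. Gorini, C. Jones, D. Kunisky, L. Pesenti. Universality of first-order methods on random and deterministic matrices. arXiv:2604.11729.
12. P. J. Huber. Robust regression: asymptotics, conjectures and Monte Carlo. *Ann. Statist.* 1, 799–821, 1973.
13. L. Lei, P. Bickel, N. El Karoui. Asymptotics for high dimensional regression M-estimates: fixed design results. *Probab. Theory Related Fields*, 2018.
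14. C. Louart. A central limit theorem for regularized M-estimators. arXiv:2608.15034.
15. J. Ma, L. Ping. Orthogonal AMP. *IEEE Access*, 2017.
16. M. Opper, O. Winther. Adaptive and self-averaging Thouless–Anderson–Palmer mean-field theory for probabilistic modeling. *Phys. Rev. E*, 2001.
17. S. Rangan, P. Schniter, A. Fletcher. Vector approximate message passing. *IEEE Trans. Inform. Theory*, 2019.
18. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
19. G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206, 1986.
20. C. Thrampoulidis, E. Abbasi, B. Hassibi. Precise error analysis of regularized M-estimators in high dimensions. *IEEE Trans. Inform. Theory*, 2018.
21. K. Tikhomirov. The smallest singular value of random rectangular matrices with no moment assumptions on entries. *Israel J. Math.*, 2016. arXiv:1409.7975.
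22. Y. Yin, Z. Bai, P. Krishnaiah. On the limit of the largest eigenvalue of the large dimensional sample covariance matrix. *Probab. Theory Related Fields*, 1988.
23. J. Zhou, R. Venkataramanan, H. Zou. Precise asymptotics for dense high-dimensional Huber regression under heteroscedasticity. arXiv:2610.20798.
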